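\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bfseries Ciphers Without Cubes:\\
The Round Threshold for Linear Tests on the Codebook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cube, integral and higher-order differential attacks add up ciphertexts
over a set of plaintexts and predict the result. Existing security proofs
that cover all sets show only that the sum depends on the key, which
allows it to be predictable for almost all keys. We prove that every such
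sum is almost unbiased for two standard families of ciphers, with fixed
public rounds and independent round keys. The sums may carry arbitrary
nonconstant weights and may use the whole codebook.

For MiMC over $\F_{2^n}$, every sum is $2^{-s}$-close to uniform after
$n\log_32+O(s+\log n)$ rounds, for $s\le n/2-3$. For a
substitution-permutation network on $\F_p^m$, with any S-box of degree
$\alpha\ge3$ and any MDS matrix, $\log_\alpha(mp)+11$ rounds give bias
$\alpha/\sqrt p+O(\alpha^5m\log p/p)$. Both round numbers match the
elementary degree bound up to their additive terms. The method also
covers partial rounds. With the standard $65$-round parameters of
Poseidon and uniform round constants, every sum over at most $2^{128}$
inputs has bias below $2^{-104}$.
\end{abstract}

\section{Introduction}

Let $E_k$ be a keyed permutation of $V=\F_q^m$, and let $u\colon V\to V$
be any function. Weighting each ciphertext by $u$ gives a function of the
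key,
\[
 T_u(k)=\sum_{x\in V}\langle u(x),E_k(x)\rangle\in\F_q .
\]
We call $T_u$ a linear test on the codebook. The test is trivial if $u$
is constant, since it then has the same value on every permutation. We
ask how many rounds a cipher needs before every nontrivial test is
unpredictable.

Several classical attacks are tests of this form. A cube
attack~\cite{ds09} or cube tester~\cite{adms09} sums over a subcube, and
calls the result a superpoly. Higher-order differentials~\cite{lai94,knu94}
sum over a subspace, and integral attacks~\cite{kw02} sum over other
sets. Each coefficient of the polynomial of $E_k$ is also a linear test,
and interpolation attacks~\cite{jk97} rely on most of these being zero.

Sheshadri and Smirnov~\cite{ss26} showed that finding a small cube with a
constant sum is $\Sigma_2^{\oplus\mathrm P}$-complete, and they gave
conditional lower bounds for functions presented by quadratic rounds.
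These results concern the worst case. A designer needs to know that a
particular cipher has no useful cube, and their hardness results indicate
that a general search will not supply this knowledge.

The strongest guarantee of this kind is the integral-resistance property
of Hebborn, Lambin, Leander and Todo~\cite{hllt20,hllt21}. Assuming
independent round keys, it says that no nontrivial sum is a constant
function of the key. It was extended to modular key addition
in~\cite{bhlp25}, and it has been verified for several ciphers, including
AES~\cite{zt25} and PRINCE~\cite{ge26}. However, a nonconstant sum may
still vanish for all but a negligible fraction of the keys, and it is
then an almost perfect distinguisher.

Probability bounds are known for tests that read fewer ciphertexts. Liu,
Tessaro and Vaikuntanathan~\cite{ltv21} proved almost pairwise
independence for networks with fixed S-boxes, and~\cite{lptv23} proves
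almost $t$-wise independence with secret random S-boxes. This route
cannot reach large cubes, because $t$ is bounded by the key length. Miles
and Viola~\cite{mv15} showed that a one-bit function built from a single
$n$-bit inversion fools parity tests on up to $2^{0.9n}$ outputs. We know
of no earlier bound on the bias of all sums for a standard cipher with
fixed public rounds.

We study MiMC~\cite{mimc} and the networks with low-degree S-boxes that
underlie HADES and Poseidon~\cite{hades,poseidon}. Their round numbers are
largely set by an upper bound on the degree, on the expectation that the
attacks stop once this bound becomes vacuous. The degree of MiMC is
analyzed in~\cite{egl20,bcp23}. Finer integral attacks have shown that
such estimates can be too optimistic for related
designs~\cite{oddity,bv25}.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
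\toprule
Cipher & Tests & Rounds & Guarantee\\
\midrule
MiMC over $\F_{2^n}$ & all & $n\log_32+O(s+\log n)$ & $2^{-s}$-close to uniform\\
MiMC over $\F_p$ & all & $\lceil\log_\alpha p\rceil+1$ & bias $O(\alpha/\sqrt p)$\\
network on $\F_p^m$ & all & $\log_\alpha(mp)+11$ & bias $\alpha/\sqrt p+3\alpha^5m\log_2p/p$\\
HADES on $\F_p^m$ & $\le\alpha^{r-5}$ inputs & $r$ & bias $\alpha/\sqrt p+\alpha^{r-1}/p$\\
\bottomrule
\end{tabular}
\caption{Bounds for nontrivial tests under independent round keys. In the
first three rows the leading term of the round number is optimal.}
\label{tab:results}
\end{table}

\paragraph{Notation.}
The coordinates of $V$ are called words. The S-box $S$ is a permutation
polynomial of $\F_q$ of degree $\alpha$, with $3\le\alpha<q$, and it acts
on each word. The linear layer $L$ is an invertible matrix such that
neither $L$ nor $L^{-1}$ has a zero entry. Every MDS matrix qualifies.
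The $r$-round network is
\[
 E_k(x)=R_{k_r}\circ\dots\circ R_{k_1}(x)+k_{r+1},
 \qquad R_\kappa(x)=L\,S(x+\kappa),
\]
where the $k_i$ are independent and uniform in $V$. MiMC is the case
$m=1$, $L=1$, $S(x)=x^\alpha$. Over $\F_{2^n}$ it has $n$ odd and
$\alpha=3$, so its rounds are quadratic maps on $n$ bits. The bias of an
$\F_q$-valued random variable $T$ is the maximum of $|\E\chi(T)|$ over
the nontrivial additive characters $\chi$.

\paragraph{Our contributions.}
For these ciphers, we show that all linear tests fail soon after the
degree bound does.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*)]
\item There is a constant $C$ such that the following holds for all
sufficiently large odd $n$ and all $1\le s\le n/2-3$. If
$r\ge n\log_32+C(s+\log_2n)$, then every nontrivial test on $r$-round
MiMC over $\F_{2^n}$ is within total variation distance $2^{-s}$ of
uniform.
\item Let $q=p$ be prime, let $r\ge\log_\alpha(mp)+11$, and put
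$\delta=3\alpha^5m\log_2p/p$. For every $S$ and $L$ as above, every
nontrivial test has bias at most $\delta+\alpha/\sqrt p$, and takes each
value with probability at most $\delta+\alpha/p$.
\end{enumerate}
\end{theorem}

Thus the codebook is a small-bias distribution in the sense
of~\cite{nn93}, apart from the relations that every permutation satisfies.
The matching lower bound is the usual one. A polynomial of degree less
than $m(q-1)$ sums to zero over $V$. Hence the nontrivial test
$\sum_xx_1E_k(x)_1$ vanishes for every key as long as
$\alpha^r<m(q-1)-1$.

For MiMC over a prime field, one round more than the designers'
$\lceil\log_\alpha p\rceil$ is enough (Proposition~\ref{prop:one}). In the
Boolean setting of~\cite{ss26}, no proper cube of plaintext bits has a
superpoly that is close to a constant, or to any affine function of the
keys (Corollary~\ref{cor:cubes}). We also treat partial rounds
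(Theorem~\ref{thm:hades}). Table~\ref{tab:results} collects the bounds.

The results have limits. They assume independent round keys, as
do~\cite{hllt21,ltv21}, and they do not establish pseudorandomness
against other attacks. Part (a) is asymptotic and does not certify the
specified round number of binary MiMC. Our proofs do not cover the
inversion S-box of AES, or binary networks with several words.

Section~\ref{sec:overview} presents the method and proves its simplest
case. Sections~\ref{sec:prime} and~\ref{sec:binary} prove parts (b) and
(a), and Section~\ref{sec:other} derives the further results. One lemma
on binary expansions is proved in the appendix.

\section{Proof summaries}\label{sec:overview}

We move the weights forward through the cipher and follow a single
nonzero moment. Recording which moments can be nonzero is the idea behind
the division property~\cite{todo15}, parity sets~\cite{bc16}, and their
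extension to other fields~\cite{bv25}. Here we choose the next moment so
that it is a nonzero polynomial of low degree in the next round key. It
then stays nonzero for almost every key.

\subsection{The moment rule}\label{sec:rule}

A weight is a function $v\colon V\to\F_q$. A permutation $\pi$ carries
$v$ to $v\circ\pi^{-1}$, which is nonconstant if $v$ is. The moments of
$v$ are
\[
 \mu_a(v)=\sum_xv(x)\,x^a,\qquad x^a=x_1^{a_1}\cdots x_m^{a_m}.
\]
The order of a nonzero weight is the least $|a|=\sum_ja_j$ with
$\mu_a(v)\ne0$. Invertible affine maps preserve it.

We identify a function with its reduced polynomial, in which all
exponents are less than $q$. If $v=\sum_dc_dx^d$, then
\begin{equation}\label{eq:dual}
 \mu_a(v)=(-1)^m\,c_{(q-1-a_1,\dots,q-1-a_m)}
 \qquad\text{whenever all }a_j\le q-2 .
\end{equation}
In particular, a nonconstant weight on one word has order $q-1-\deg v$.

The Hasse derivatives of a polynomial $g$ are defined by
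$g(x+h)=\sum_cg^{[c]}(x)h^c$. We write $i\preceq N$ if every binary digit
of $i$ is at most the corresponding digit of $N$.

\begin{lemma}\label{lem:rule}
Let $v$ be a weight on $\F_q$ of order $\lambda$, and let $g$ be a
polynomial. Then $f(\kappa)=\sum_xv(x)g(x+\kappa)$ is a polynomial of
degree at most $\deg g-\lambda$.
\begin{enumerate}[label=(\roman*)]
\item If $q=p$ and $\lambda\le\deg g<p$, then $f$ is nonzero, of degree
exactly $\deg g-\lambda$.
\item If $q$ is even and $g=X^N$, then
$f(\kappa)=\sum_{i\preceq N}\mu_i(v)\kappa^{N-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding gives $f(\kappa)=\sum_{i\ge\lambda}\mu_i(v)g^{[i]}(\kappa)$.
In (i), the binomial coefficient $\binom{\deg g}{\lambda}$ is nonzero
modulo $p$. Part (ii) follows from Lucas' theorem.
\end{proof}

Two reductions apply throughout. If $\sum_xu(x)\ne0$, the last key makes
$T_u$ uniform. We therefore assume $\sum_xu(x)=0$, so that the last key
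drops out and our weights have $\mu_0=0$. Also, a bound for all
nontrivial tests on $r$ rounds holds for any larger number of rounds. To
see this, fix the extra keys at the front, which only permutes the
arguments of $u$.

\subsection{One word over a prime field}

Lemma~\ref{lem:rule}(i) needs the order to be somewhat below $p$. One
round achieves this.

\begin{lemma}\label{lem:inverse}
Let $w$ be a nonconstant weight on $\F_p$, and let $w_\kappa$ be its image
under $x\mapsto S(x+\kappa)$. Then $\deg w_\kappa\ge p/\alpha$ for all but
at most one $\kappa$.
\end{lemma}
\begin{proof}
Suppose that $d=\deg w_\kappa<p/\alpha$. Both sides of
$w(X-\kappa)=w_\kappa(S(X))$ have degree less than $p$, so they agree as
polynomials. Thus $\deg w=\alpha d$, which determines $d\ge1$. For a
polynomial $g$, let $\rho(g)$ be the coefficient of $X^{\deg g-1}$ divided
by the leading coefficient. Comparing the two sides gives
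$\rho(w)-\alpha d\kappa=d\rho(S)$, which determines $\kappa$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $q=p$, $m=1$ and $h=\lceil\log_\alpha p\rceil$. After $h+1$ or more
rounds, every nontrivial test has bias at most
$\alpha h/p+\alpha/\sqrt p$.
\end{proposition}
\begin{proof}
We may assume $p>\alpha^2$. Except with probability $1/p$, the first round
leaves a weight of order at most $p-1-p/\alpha$. This is at most
$p-\alpha$, and also at most $(\alpha-1)\alpha^{h-1}$.

Suppose that the order is $\lambda\le p-\alpha$, and put
$e=\lceil\lambda/\alpha\rceil$. Lemma~\ref{lem:rule}(i) with $g=S^e$ shows
that the $e$th moment after the next round is a nonzero polynomial of
degree less than $\alpha$ in its key. The order therefore drops to at
most $e$, except with probability $(\alpha-1)/p$. After $h-1$ such rounds
it lies between $1$ and $\alpha-1$. The test is then a nonconstant
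polynomial of degree less than $\alpha$ in the key of the last round, and
Weil's bound (Section~\ref{sec:conventions}) applies.
\end{proof}

\subsection{The approach}

Several words bring two difficulties. The linear layer can gather many
moderate exponents into a single exponent $p-1$, which no S-box reduces.
We prevent this with finite differences, at the price of giving up the
progress in one word. Later, the map $a_j\mapsto\lceil a_j/\alpha\rceil$
stalls at exponents $0$ and $1$. By then the order is small enough that
the remaining keys can be treated as indeterminates.

In characteristic two, the binomial coefficient in Lemma~\ref{lem:rule}
can vanish. We can pass from exponent $j$ to exponent $e$ when
$j\preceq3e$, and this may force $3e$ far above $j$. The first steps then
fail with constant probability, so we allow the descent to restart. To
keep the rate of a factor $3$ per round, we choose exponents that retain
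many zero digits.

\subsection{Conventions}\label{sec:conventions}

Keys are revealed in order, and each probability bound is conditional on
the keys already revealed. We use three standard facts.
\begin{itemize}
\item If $f\in\F_p[X]$ has degree $1\le d<p$ and $\kappa$ is uniform, then
$f(\kappa)$ has bias at most $(d-1)/\sqrt p$ (Weil's
bound~\cite[Theorem~5.38]{ln97}).
\item A nonzero polynomial over $\F_q$ of total degree $d$ vanishes at a
uniform point with probability at most $d/q$ (the Schwartz--Zippel
lemma~\cite{schwartz}).
\item A nonzero Boolean function of degree at most two is nonzero on at
least a quarter of its inputs~\cite[Chapter~13]{ms77}.
\end{itemize}

\section{Networks over a prime field}\label{sec:prime}

In this section we prove Theorem~\ref{thm:main}(b). There is nothing to
prove if $\delta\ge1$, so for that proof we may assume $p>3\alpha^5m$. To
process a word means to add its key and apply $S$. A round processes all
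the words and then applies $L$.

\paragraph{Shrinking the exponents.}

\begin{lemma}\label{lem:shrink}
Suppose that $\mu_a(v)\ne0$ and that all $a_j\le p-\alpha$. Process the
first $h$ words. Except with probability $h(\alpha-1)/p$, the new weight
has a nonzero moment at some $(e_1,\dots,e_h,a_{h+1},\dots,a_m)$ with
$e_j\le\lceil a_j/\alpha\rceil$.
\end{lemma}
\begin{proof}
Suppose that the words before $j$ have been processed successfully.
Multiply the current weight by the factors of the current monomial in all
words other than $j$, and sum over those words. The result is a weight on
word $j$, of some order $\lambda\le a_j$, which does not depend on the key
of that word. Put $e_j=\lceil\lambda/\alpha\rceil$ and apply
Lemma~\ref{lem:rule}(i) with $g=S^{e_j}$. At most $\alpha-1$ keys fail.
\end{proof}

\paragraph{Getting past the linear layer.}
The matrix $L$ preserves the order, but it need not preserve the
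hypothesis $a_j\le p-\alpha$. We use the last word to restore it.

\begin{lemma}\label{lem:spread}
Let $p\ge\alpha(m\alpha+1)$. Suppose that the first $m-1$ words have been
processed, and write the resulting weight as $\sum_cy^cw_c(x_m)$, where
$y=(y_1,\dots,y_{m-1})$. Let $w_d$ be nonconstant. For all but at most one
key of word $m$, the weight at the end of the round has a nonzero moment
$\mu_a$ with
\[
 a_j\le p-\alpha\ \text{ for all }j,\qquad |a|\le m(p-1)-|d|-m\alpha .
\]
\end{lemma}
\begin{proof}
The difference of a function $f$ in direction $h$ is $f(\cdot+h)-f$. Let
$f(y,y_m)$ be the weight after word $m$ has been processed. Obtain $f_1$
from $f$ by taking $d_j$ unit differences in each $y_j$ with $j<m$. We view
$f_1$ as a polynomial in $y$ whose coefficients are functions of $y_m$.

Some coefficient of $f_1$ is nonconstant. Indeed, let $d'$ be
lexicographically largest subject to $d'\ge d$ coordinatewise and
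$w_{d'}$ nonconstant. The coefficient of $y^{d'-d}$ is a nonzero multiple
of the image of $w_{d'}$, plus a constant.

Let $y^c$ be the lexicographically largest monomial of $f_1$ with a
nonconstant coefficient. Neither $c$ nor this coefficient, viewed as a
function of $x_m$, depends on the key of word $m$. By
Lemma~\ref{lem:inverse}, its degree in $y_m$ is at least
$p/\alpha\ge m\alpha+1$ for all but at most one key. Take one unit
difference in $y_m$. This removes the constant coefficients, so $y^c$
becomes the leading monomial, and its coefficient has degree at least
$m\alpha$.

Now take a difference in a direction $h$ with $h_m\ne0$. It acts on the
coefficient of $y^c$ as a univariate difference of step $h_m$, which
lowers its degree by exactly one. All other terms have lexicographically
smaller monomials in $y$. Hence $f_1$ remains nonzero after any $m\alpha$
differences in such directions.

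The weight at the end of the round is $g(z)=f(L^{-1}z)$. A unit difference
in $z_i$ corresponds to the $i$th column of $L^{-1}$, whose last entry is
nonzero. Take $\alpha$ unit differences of $g$ in each $z_i$. Differences
commute, so the result survives $|d|$ further differences, and its total
degree is at least $|d|$. Therefore $g$ has a monomial $z^b$ with all
$b_i\ge\alpha$ and $|b|\ge|d|+m\alpha$. By~\eqref{eq:dual}, we may take
$a_i=p-1-b_i$.
\end{proof}

\paragraph{Reaching a prescribed word.}
We next regard the keys as indeterminates. Extracting the coefficient of
a well-chosen key monomial is the key-pattern idea of~\cite{hllt20}.

For a space $W$ of formal polynomials in $x$ and a round $R$, let $R^*W$
be the span of the coefficients of the key monomials in $g(R_\kappa(x))$,
over all $g\in W$. Call a space closed if it contains the Hasse
derivatives of its elements. Since $R_\kappa(x)=R_0(x+\kappa)$, the space
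$R^*W$ is spanned by the polynomials $(g\circ R_0)^{[c]}$, and so it is
closed.

\begin{lemma}\label{lem:isolate}
Let $W$ be closed and let $g\in W$ have degree $D$. If a monomial $y^a$ of
degree $D$ occurs in $g(Ly)$, then $x^a\in R^*W$.
\end{lemma}
\begin{proof}
Consider
\[
 g\bigl(R_\kappa(x)-R_\kappa(0)\bigr)
 =\sum_cg^{[c]}(R_\kappa(x))\,(-R_\kappa(0))^c .
\]
Since $W$ is closed, every key coefficient of the right side lies in
$R^*W$. The left side is $g(Ly)$ with $y_j=S(x_j+\kappa_j)-S(\kappa_j)$.
As a polynomial in $\kappa_j$, this $y_j$ has degree $\alpha-1$, and its
leading coefficient is a nonzero multiple of $x_j$. A monomial $y^{a'}$
can thus contribute to the coefficient of $\kappa^{(\alpha-1)a}$ only if
$a'\ge a$ coordinatewise. As $|a|=D$, this forces $a'=a$. That coefficient
is therefore a nonzero multiple of $x^a$.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $r\ge5$ and $\alpha^{r-1}<p$, and let $z(x)$ be the state after $r-1$
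rounds. If $v$ has order at most $\alpha^{r-5}$, then for each $j$,
\[
 \Pr\Bigl[\sum_xv(x)z_j(x)=0\Bigr]\le\alpha^{r-1}/p .
\]
\end{lemma}
\begin{proof}
Put $D=\alpha^{r-5}$. Let $W_r$ be the span of $x_j$, and let
$W_i=R^*W_{i+1}$, where $R$ is round $i$. Then $W_1$ is the span of the
key coefficients of $z_j$.

The space $W_{r-1}$ contains the Hasse derivatives of
$\sum_iL_{ji}S(x_i)$. Those of orders $\alpha$ and $\alpha-1$ show that it
contains every $x_i$. Hence $W_4$ contains every word of the composition
of rounds $4,\dots,r-2$ with zero keys. Each round multiplies the largest
degree of a word by $\alpha$, so $W_4$ contains a polynomial of degree
$D$.

We apply Lemma~\ref{lem:isolate} three times. First, $W_3$ contains some
monomial $x^a$ of degree $D$. Second, $y_1^D$ has coefficient
$\prod_iL_{i1}^{a_i}\ne0$ in $(Ly)^a$, so $W_2$ contains $x_1^D$. Third,
since $D<p$, every monomial of degree $D$ occurs in
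$(\sum_iL_{1i}y_i)^D$, so $W_1$ contains all of them. Being closed, $W_1$
contains every polynomial of degree at most $D$.

One of these polynomials has a nonzero sum against $v$. Thus
$\sum_xv(x)z_j(x)$ is a nonzero polynomial in the keys. Its degree is at
most $\alpha^{r-1}$, and the Schwartz--Zippel lemma finishes the proof.
\end{proof}

\paragraph{Putting the stages together.}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $j$ such that $v(x)=(L^{\mathsf T}u(x))_j$ is nonconstant. We follow
$v$ through three stages, of lengths
\[
 r_1=1+\lceil\log_\alpha m\rceil,\qquad
 r_2=\Bigl\lceil\log_\alpha\frac{5p}{2m}\Bigr\rceil,\qquad
 r_3=5+\lceil\log_\alpha2m\rceil .
\]
Their sum is less than $\log_\alpha(5mp)+9<\log_\alpha(mp)+11$, so we may
take $r=r_1+r_2+r_3$.

After renumbering the words, we may assume that $v$ depends on $x_m$.
Whatever keys the other words receive in the first round, some $w_d$ in
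Lemma~\ref{lem:spread} is then nonconstant. That lemma gives a nonzero
moment $\mu_a$ with all $a_i\le p-\alpha$, and in particular $|a|\le mp$.

In each further round of the first stage, apply Lemma~\ref{lem:shrink}
with $h=m-1$, and put $d_i=p-1-e_i$ for $i<m$. By~\eqref{eq:dual}, $w_d$
contains the monomial $x_m^{p-1-a_m}$, so it is nonconstant.
Lemma~\ref{lem:spread} now gives a nonzero moment $\mu_{a'}$ with all
$a'_i\le p-\alpha$ and
\[
 |a'|\le p-1+\sum_{i<m}e_i-m\alpha\le|a|/\alpha+p .
\]
At the end of the stage we have $|a|\le p+p\alpha/(\alpha-1)\le5p/2$.

In the second stage, apply Lemma~\ref{lem:shrink} with $h=m$. One round
leads from $\mu_a$ to order at most
$\sum_i\lceil a_i/\alpha\rceil\le m+(|a|-m)/\alpha$. After $t\ge1$ rounds
the order is therefore at most $m+5p/(2\alpha^t)$. This is at most
$p-\alpha$, so a nonzero moment of least degree again meets the
hypothesis of the lemma. The stage ends with order at most $2m$.

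Since $2m\le\alpha^{r_3-5}$, Lemma~\ref{lem:finish} applies to the third
stage. It shows that $\sum_xv(x)z_j(x)\ne0$, where $z$ is the state before
the last round. The total failure probability is at most
\[
 \frac{m\alpha(r_1+r_2)+\alpha^{r_3-1}}p
 \le\frac{m\alpha(\log_\alpha p+4)+2m\alpha^5}p\le\delta .
\]

Finally, fix all of $k_r$ except its $j$th word $\kappa$. Up to an
additive constant, the test is $\sum_xv(x)S(z_j(x)+\kappa)$. Since
$\sum_xv(x)=0$ and $\sum_xv(x)z_j(x)\ne0$, this polynomial in $\kappa$ has
degree exactly $\alpha-1$. Its bias is at most $\alpha/\sqrt p$, and it
takes each value fewer than $\alpha$ times.
\end{proof}

\section{MiMC over a binary field}\label{sec:binary}

We turn to Theorem~\ref{thm:main}(a). Here $q=2^n$ with $n$ odd and large,
and every weight is nonconstant with $\mu_0=0$. Write $j\to e$ when
$j\preceq3e$, and call this a move. Lemma~\ref{lem:rule}(ii) gives the
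following rule for a weight of order $\lambda$:
\begin{equation}\label{eq:move}
 \text{if }\mu_j\ne0\text{ and }j\to e,\text{ then }
 \Pr[\mu_e=0\text{ after the next round}]\le(3e-\lambda)/q .
\end{equation}
Two zero digits always provide a move. If $j$ has zeros in distinct
positions $a$ and $b$, then one of $j$, $j+2^a$, $j+2^b$ and $j+2^a+2^b$
is a multiple of three.

\paragraph{Starting the descent.}

\begin{lemma}\label{lem:two}
\begin{enumerate}[label=(\roman*)]
\item For every weight, the order after two rounds is less than $q/2$ with
probability at least $1/8$.
\item If the order is less than $4^h$, where $h\ge3$, then after two
rounds it is less than $4^{h-1}$, except with probability
$\frac54\cdot4^h/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose first that $v$ is not affine over $\F_2$. Its polynomial
then has an exponent with at least two binary ones. By~\eqref{eq:dual},
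$\mu_j\ne0$ for some $j<q$ with two zeros among its $n$ digits. Hence there
is a multiple $N<q$ of three for which
$f_N(\kappa)=\sum_{i\preceq N}\mu_i\kappa^{N-i}$ is nonzero. Take the least
such $N$.

Every exponent $N-i$ occurring in $f_N$ has at most two binary ones.
Otherwise some nonempty subset of its ones would sum to a multiple of
three, and deleting them from $N$ would contradict minimality. Thus $f_N$
is a nonzero function of degree at most two over $\F_2$. With probability
at least $1/4$, the order after one round is at most $N/3<q/2$. The move
to $(q/2-1)/3$ keeps it below $q/2$ in the second round with probability
at least $1/2$.

If $v$ is affine, then its image $v'$ after one round is not. Otherwise
$v(x)=v'((x+\kappa)^3)$ would contain one of the $n$ distinct quadratic
monomials $x^{3\cdot2^t}$. The argument above then applies to the second
round and succeeds with probability at least $1/4$.

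For (ii), first move to $(4^h-1)/3$, which fails with probability at most
$4^h/q$. Let $\lambda\le(4^h-1)/3$ be the new order. If $\lambda<4^{h-1}$,
move to $e=(4^{h-1}-1)/3$. Otherwise $\lambda$ has $2h-1$ digits. A number
of that length with at most one zero is at least $3\cdot2^{2h-3}-1$, which
exceeds $(4^h-1)/3$ for $h\ge3$. So $\lambda$ has two zeros, and there is a
move with $3e<2^{2h-1}$. In both cases $e<4^{h-1}$ and
$3e-\lambda<4^{h-1}$, and~\eqref{eq:move} applies.
\end{proof}

\paragraph{Descending at the full rate.}
Lemma~\ref{lem:two} gains only a factor $2$ per round. Once failures have
become rare, we switch to the following sequence of moves, which is
constructed in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
There is a constant $K$ such that, for $n\ge2$ and $1\le j<2^n$, there are
moves $j=j_0\to j_1\to\dots\to j_t=5$ with $t\le n\log_32+K\log_2n$ and all
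$j_i\le Kj$.
\end{lemma}

The sequence stops at $5$ because no move leaves the residues $5$ and $7$
modulo $8$. These are the missing exponents of MiMC observed
in~\cite{bcp23}. We get past them by following the square root of the
weight and squaring at the end.

\paragraph{From a nonzero moment to a uniform sum.}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $v(x)=u(x)^{1/2}$, and put $\Lambda=\lceil s/2+\log_2n\rceil$, so that
$4^{-\Lambda}\le2^{-s}/n^2$.

We first follow $v$ in blocks of two rounds, and keep a level
$\ell\in\{0,\dots,\Lambda\}$ that starts at $0$. Level $0$ promises
nothing, and level $\ell\ge1$ promises that the order is less than
$2q/4^\ell$. A successful block leads to level $\min(\ell+1,\Lambda)$, and
a failed block leads to level $0$. For large $n$, Lemma~\ref{lem:two}
bounds the failure probability at level $\ell$ by
\[
 \varphi_0=\tfrac78,\qquad
 \varphi_\ell=\tfrac52\cdot4^{-\ell}\quad(\ell\ge1).
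\]
We declare additional failures with auxiliary coins so that these bounds
hold with equality. The level is then a Markov chain.

Put $g_\ell=\varphi_\ell\prod_{i<\ell}(1-\varphi_i)$ and
$c=\prod_{i\ge0}(1-\varphi_i)>0$. We have $\sum_{\ell\ge0}g_\ell=1-c$, and
the $g_\ell$ decay geometrically. Hence some absolute constant $\theta>1$
satisfies $\sum_{\ell\ge0}g_\ell\theta^{\ell+1}\le1$. Let $P_t$ be the
probability of level $0$ after $t$ blocks, with $P_t=0$ for $t<0$.
Splitting according to the level at which the last block failed gives
\[
 P_t\le\sum_{\ell<\Lambda}g_\ell P_{t-\ell-1}+\varphi_\Lambda
 \qquad(t\ge1).
\]
By induction, $P_t\le\theta^{-t}+\varphi_\Lambda/c$. Being at level
$\ell<\Lambda$ at time $t$ requires level $0$ at time $t-\ell$. So the level
is below $\Lambda$ with probability at most
$\Lambda(\theta^{\Lambda-t}+\varphi_\Lambda/c)$. For a suitable
$t=O(s+\log n)$ this is $O(2^{-s}/n)$.

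At level $\Lambda$ the order is some $j<2q/4^\Lambda$. Follow the moves of
Lemma~\ref{lem:chain}, padded with $5\to5$ to the fixed length
$\lfloor n\log_32+K\log_2n\rfloor$. By~\eqref{eq:move}, each move fails
with probability $O(4^{-\Lambda})$. Afterwards, the images of $v$ and $u$
satisfy
\[
 \mu_{10}(u)=\mu_5(v)^2\ne0 .
\]
From here on we follow $u$. The moves $10\to9\to3\to1$ give $\mu_1\ne0$.
The total failure probability so far is $O(2^{-s}/n)$, which is at most
$2^{-s-1}$ for large $n$.

Two rounds remain, with keys $\kappa$ and $\kappa'$. After the first of
them, the moments are
\[
 \mu_1'=\mu_1\kappa^2+\mu_2\kappa+\mu_3,\qquad
 \mu_2'=\mu_2\kappa^4+\mu_4\kappa^2+\mu_6 ,
\]
and the test is $T_u=\mu_1'\kappa'^2+\mu_2'\kappa'+\mu_3'$. Let $\Tr$ be the
trace to $\F_2$. For $\beta\ne0$,
\begin{equation}\label{eq:last}
 \Tr(\beta T_u)
 =\Tr\bigl((\beta\mu_1'+\beta^2\mu_2'^2)\,\kappa'^2\bigr)+\Tr(\beta\mu_3').
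\end{equation}
This is balanced in $\kappa'$ unless $\mu_1'=\beta\mu_2'^2$. That equation
has degree at most $8$ in $\kappa$, and the coefficient of $\kappa^2$ is
$\mu_1\ne0$, so it has at most $8$ solutions.

Condition on $\mu_1'\ne0$, which discards at most two values of $\kappa$,
and let $\pi_\beta$ be the probability that the equation holds. Then
$\pi_\beta\le8/(q-2)$. Each $\kappa$ now solves the equation for at most
one $\beta$, so $\sum_\beta\pi_\beta\le1$. The Fourier coefficient of the
law of $T_u$ at $\beta$ has absolute value at most $\pi_\beta$. By
Parseval's identity and the Cauchy--Schwarz inequality, the distance from
uniform is at most $\frac12(\sum_\beta\pi_\beta^2)^{1/2}\le2/\sqrt q$.

Altogether the distance is at most $2^{-s-1}+2/q+2/\sqrt q\le2^{-s}$, and
we have used $n\log_32+O(s+\log n)$ rounds.
\end{proof}

\section{Other attacks and other networks}\label{sec:other}

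\paragraph{Cubes.}
A cube tester looks for a biased superpoly, whereas the attack
of~\cite{ds09} looks for one that is affine in the key. The proof above
excludes both. We fix any basis of $\F_{2^n}$ over $\F_2$.

\begin{corollary}\label{cor:cubes}
Take the parameters of Theorem~\ref{thm:main}(a). Sum one output bit over
a nonempty proper subset of the plaintext bits, with the other plaintext
bits fixed arbitrarily, and let $P(k)$ be the result. For every affine
Boolean function $A$ of the round keys,
\[
 \bigl|\E(-1)^{P(k)+A(k)}\bigr|\le2^{-s}.
\]
\end{corollary}
\begin{proof}
We have $P=\Tr(T_u)$, where $u$ is a nonzero multiple of the indicator of
the cube. This $u$ is nonconstant and sums to zero. Except with
probability $2^{-s-1}$, we have $\mu_1\ne0$ before the last two rounds.
Write the part of $A$ that depends on $\kappa'$ as $\Tr(\gamma\kappa'^2)$.
By~\eqref{eq:last}, $P+A$ is balanced in $\kappa'$ unless
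$\mu_1'+\mu_2'^2=\gamma$. This holds for at most $8$ values of $\kappa$.
\end{proof}

In the terms of~\cite{ss26}, no set of plaintext bits is a certificate,
and only the full set is a zero cube. By contrast, if $3^r<2^{n-1}-1$,
then every exponent in the polynomial of $E_k$ has at most $n-2$ binary
ones, and every set of $n-1$ plaintext bits is a zero cube.

\paragraph{Interpolation.}
Each coefficient of the reduced polynomial of an output word is a linear
test. It is trivial only for the monomial $\prod_jx_j^{q-1}$. By
Theorem~\ref{thm:main}, every other coefficient vanishes with probability
at most $2^{-s}+1/q$ in case (a), and at most $\delta+\alpha/p$ in case
(b). When these bounds are small, a typical key gives a polynomial that
has the largest possible degree and contains almost every monomial. This
is the density assumption made in estimates of interpolation attacks.

\paragraph{Partial rounds.}
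A partial round adds a key to every word, applies $S$ to the first word
only, and then applies $L$. A HADES network~\cite{hades} consists of full
rounds, then partial rounds, then full rounds.

\begin{theorem}\label{thm:hades}
Consider a HADES network on $\F_p^m$ with $r\ge5$ rounds, of which at least
the first three and the last two are full. Every nontrivial test supported
on at most $\alpha^{r-5}$ plaintexts has bias at most
$\alpha^{r-1}/p+\alpha/\sqrt p$.
\end{theorem}
\begin{proof}
We may assume $\alpha^{r-1}<p$. Choose $j$ and $v$ as in the proof of
Theorem~\ref{thm:main}(b). If $v$ is supported on $N$ points, a product of
$N-1$ affine functions vanishes on all of them but one. Hence the order of
$v$ is less than $N\le\alpha^{r-5}$.

Lemma~\ref{lem:finish} uses rounds $4,\dots,r-2$ only through the fact that
each multiplies the largest degree of a word by $\alpha$. This remains
true. During the initial full rounds, all words have equal degree, because
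their top homogeneous parts stay algebraically independent. In a partial
round the first word acquires a degree larger than the others, and $L$
passes this degree to every word. The final full rounds again multiply the
largest degree by $\alpha$. So the lemma applies, and the last round is
handled as in Theorem~\ref{thm:main}(b).
\end{proof}

A standard instance of Poseidon~\cite{poseidon} has $p>2^{253}$, $m=3$ and
$\alpha=5$, with $57$ partial rounds and four full rounds at each end. Here
$5^{60}>2^{139}$ and $5^{64}<2^{148.7}$. Over uniform round constants,
every nontrivial test on up to $2^{139}$ inputs therefore has bias below
$2^{-104}$. The test must be fixed before the constants are drawn.

\appendix
\section{Dividing by three while keeping zero digits}\label{app:chain}

We prove Lemma~\ref{lem:chain}. The first step shows that a move can divide
by almost three while using up only four of the low zero digits.

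\begin{lemma}\label{lem:digits}
Suppose that $j$ has $z\ge4$ zeros among its lowest $h$ binary digits. Then
there is a move $j\to e$ such that $3e<j+2^h$ and $e$ has at least $z-4$
zeros among its lowest $h$ digits.
\end{lemma}
\begin{proof}
Call the $z$ zero positions free. We build $N=3e$ from the most significant
digit downwards while carrying out long division by three. If the current
remainder is $\rho$ and the next digit is $d$, then the quotient digit is
$\lfloor(2\rho+d)/3\rfloor$ and the new remainder is $2\rho+d\bmod3$.

At a position that is not free, copy the digit of $j$. At a free position
other than the lowest two, write $1$ if $\rho=1$ and write $0$ otherwise.
Choose the lowest two free digits so that $N$ is a multiple of three. Then
$j\preceq N<j+2^h$.

Our rule at a free position sends the remainders $0,1,2$ to $0,0,1$. A
copied digit $1$ exchanges the remainders $0$ and $1$. So after the highest
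free position, and until the lowest two, the remainder stays in $\{0,1\}$
and each free position resets it to $0$.

Let $t$ be a free position other than the highest two and the lowest two.
If the remainder entering $t$ is $0$, then $e$ has a zero at $t$. If it is
$1$, then position $t+1$ is a copied $1$ that was entered with remainder
$0$, and $e$ has a zero at $t+1$. These $z-4$ zeros are distinct, and they
lie below position $h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We proceed in stages. Let the current number be $J$, with
$4^{h-1}\le J<4^h$, and suppose that $h\ge16$. Move to
$J_0=(4^h-1)/3<4J/3$. Its digits alternate, so it has $\lfloor h/2\rfloor$
zeros among its lowest $h$ digits. We can therefore apply
Lemma~\ref{lem:digits} $\tau=\lfloor h/8\rfloor$ times, which gives
\[
 J_i<J_0/3^i+2^h/2\qquad(1\le i\le\tau).
\]
Since $2^h\le4^{h-1}/3^\tau\le J/3^\tau$, every $J_i$ is less than $4J/3$,
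and $J_\tau<2J/3^\tau$.

The stage uses $\tau+1$ moves and lowers $\log_3J$ by at least $\tau-1$. As
$\tau-1\ge h/24$ and $\log_3J<h\log_34$, this removes a fixed fraction of
$\log_3J$. There are thus $O(\log n)$ stages, and together they use at most
$\log_3j+O(\log n)$ moves.

A bounded number of moves handles $h<16$. If $h\ge3$, move to $(4^h-1)/3$.
This number has two zeros among its $2h-1$ digits, so a second move takes
it below $4^{h-1}$. Finally, every $J<16$ satisfies $J\preceq15$, so
$J\to5$. The numbers in this last part are bounded by an absolute
constant.
\end{proof}

\section*{AI methodology}
The results, proofs and text were produced by an AI system (Claude). No
proof relies on a computer calculation, and none has been machine-checked.

\end{document}
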